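\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\begin{center}
{\Large\bf Riesz transforms of polyharmonic Schr\"odinger operators:\\[1mm] the sharp range of dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $L=(-\Delta)^m+V$ on $\R^N$, where $m\ge2$ and $0\le V\in L^1_{\rm loc}$. We prove that $\nabla^mL^{-1/2}$ is bounded on $L^q$ for all $1<q\le2$ and all such $V$ if and only if $N\le 2m+2$, or $m=2$ and $N\le8$. In these dimensions it is of weak type $(1,1)$ and $e^{-tL}$ has Gaussian bounds, uniformly in $V$. For rough coefficients and signed strongly subcritical potentials, we show that the interval of boundedness always extends below $\frac{2N}{N+2m}$ when $N>2m$. The main step is a maximum principle for $\Delta^2+V$ in $\R^8$. As an application, we settle the last open case of Maz'ya's problem on polyharmonic Green functions in arbitrary domains.
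\end{abstract}

\tableofcontents

\section{Introduction}

Let $m\ge2$ and $N\ge1$. We consider the operator $L=L_0+V$ given by the form
\[
\cQ(f,g)=\cQ_0(f,g)+\int_{\R^N}Vf\bar g\,dx,\qquad
\cQ_0(f,g)=\sum_{|\alpha|=|\beta|=m}\int_{\R^N}a_{\alpha,\beta}\,\partial^\beta f\,\overline{\partial^\alpha g}\,dx,
\]
on $D(\cQ)=\{f\in W^{m,2}(\R^N):\int V_+|f|^2<\infty\}$. Here $a_{\alpha,\beta}=\overline{a_{\beta,\alpha}}\in L^\infty$ and $V\in L^1_{\rm loc}$ is real. Following Deng, Ding and Yao \cite{DDY}, we write $L\in\mathscr A_m$ if, for some $\rho>0$ and $\mu\in[0,1)$,
\[
\cQ_0(f,f)\ge\rho\|\nabla^mf\|_{L^2}^2\ \text{ on }W^{m,2},\qquad
\int V_-|f|^2\le\mu\Big(\cQ_0(f,f)+\int V_+|f|^2\Big)\ \text{ on }D(\cQ).
\]

For second order operators with $V\ge0$, the Riesz transform $\nabla(-\Delta+V)^{-1/2}$ is of weak type $(1,1)$ in every dimension (see \cite{DOY,Si}). This rests on the domination of $e^{t(\Delta-V)}$ by $e^{t\Delta}$, which is not available for $m\ge2$. Higher order operators with $V=0$ were treated by off-diagonal estimates in \cite{A,BK}, and $\Delta^2-c|x|^{-4}$ in \cite{GM}. The main theorem of \cite{DDY} states that for every $L\in\mathscr A_m$ the operator $\nabla^mL^{-1/2}$ is bounded on $L^q$ for
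\begin{equation}\label{old}
\max\{1,\tfrac{2N}{N+2m}\}<q\le2,
\end{equation}
with a weak type bound at the left endpoint if $N\ne2m$. A slightly larger interval is obtained there when $V\in L^{N/2m,\infty}$. Gaussian bounds, which yield the whole interval $(1,2]$, are known for constant coefficients under Kato or Schechter type conditions on $V$ (see \cite{DDY2,CLYZ}).

This paper is concerned with potentials subject to no size or regularity condition. First, \eqref{old} can be improved for every operator in $\mathscr A_m$ when $N>2m$.

\begin{thm}\label{T1}
Let $N>2m$ and $L\in\mathscr A_m$. There is $\varepsilon>0$, depending only on $m,N,\rho,\mu$ and $\max\|a_{\alpha,\beta}\|_{L^\infty}$, such that $\nabla^mL^{-1/2}$ is bounded on $L^q(\R^N)$ for all $q\in(\frac{2N}{N+2m}-\varepsilon,2]$.
\end{thm}

Our main result determines exactly when the second order theorem survives.

\begin{thm}\label{T2}
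Let $m\ge2$ and $L=(-\Delta)^m+V$.

{\rm(i)} Assume that
\begin{equation}\label{dim}
N\le2m+2,\qquad\text{or}\qquad m=2\ \text{ and }\ N\le8.
\end{equation}
Then for every $0\le V\in L^1_{\rm loc}(\R^N)$ the kernel of $e^{-tL}$ satisfies
\begin{equation}\label{gauss}
|k_t(x,y)|\le Ct^{-\frac N{2m}}\exp\Big(-c\big(|x-y|^{2m}/t\big)^{\frac1{2m-1}}\Big),\qquad t>0,
\end{equation}
and $\nabla^mL^{-1/2}$ is of weak type $(1,1)$ and bounded on $L^q(\R^N)$ for $1<q\le2$. The constants do not depend on $V$.

{\rm(ii)} If \eqref{dim} fails, there are $q_0>1$ and a potential $0\le V\le C|x|^{-2m}$ such that $\nabla^mL^{-1/2}$ is unbounded on $L^q(\R^N)$ for $1<q<q_0$.
\end{thm}

The upper endpoint cannot be moved either.

\begin{thm}\label{T3}
Let $m\ge2$ and $N\ge2$. There is $0\le V\in L^1_{\rm loc}(\R^N)$ such that $\nabla^m((-\Delta)^m+V)^{-1/2}$ is unbounded on $L^q(\R^N)$ for every $q>2$.
\end{thm}

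\begin{rem}
(i) For $\Delta^2+V$ in $\R^8$ with $V\ge0$, the interval \eqref{old} is $(\frac43,2]$, while the exact interval is $(1,2]$. Theorem \ref{T2} includes the dimension $N=2m$. Theorem \ref{T3} answers the question in \cite[Remark 1.1(i)]{DDY} for $N\ge2$.

(ii) We do not determine the best $q_0$ in Theorem \ref{T2}(ii). Nor do we treat the weak type $(1,1)$ bound for general $L\in\mathscr A_m$ when $N=2m$.
\end{rem}

Theorem \ref{T2} is closely related to a problem of Maz'ya \cite[Problems 32 and 33]{M2}. For $N>2m$ let $\Gamma(x)=c_{m,N}|x|^{2m-N}$ be the fundamental solution of $(-\Delta)^m$. The problem asks whether the Dirichlet Green function of an arbitrary domain is bounded by $C\,\Gamma$, and whether solutions with smooth data are bounded. Maz'ya proved this for $N=2m+1,2m+2$ and $(m,N)=(2,7)$, using the positivity of $(-\Delta)^m$ with the weight $\Gamma$ (see \cite{M1,M2}). That positivity fails in the remaining dimensions. Recently Li \cite{Li} gave counterexamples in all of them except $(m,N)=(2,8)$, which was left open. We show that the answer there is affirmative.

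For $0\le V\in C_c^\infty(\R^N)$, solve $((-\Delta)^m+V)w=V$ in $\dot W^{m,2}$ and put $U_V=1-w$. This is a smooth real function with $U_V=1-\Gamma*(VU_V)$.

\begin{thm}\label{T4}
If $(m,N)=(2,8)$ or $N=2m+2$, then $|U_V|\le1$ for all $0\le V\in C_c^\infty(\R^N)$.
\end{thm}

\begin{rem}
(i) The case $N=2m+2$ is Maz'ya's argument. In $\R^8$ we replace his fixed weight by one that depends on the spherical mean of the solution. For another use of nonlinear multipliers with fourth order operators, see Langer and Maz'ya \cite{LM}.

(ii) The mechanism behind Theorem \ref{T2}(ii), namely the overshoot of the potential of a sphere repeated over many scales, is that of \cite{Li}. We give a self-similar version for potentials, which produces a power singularity.
\end{rem}

Section 2 contains the proof of Theorem \ref{T4}. In Section 3 we derive the semigroup estimates. Sections 4 and 5 deal with the Riesz transform for $q\le2$ and $q>2$, and Section 6 with the Dirichlet problem.

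\section{A maximum principle}

In this section we prove Theorem \ref{T4} by contradiction. Suppose that $M=\sup|U_V|>1$. Place the origin at an extreme point of the convex hull of the compact set $\{|U_V|=M\}$. Then no sphere about the origin is contained in this set.

Put $U=U_V/M$ and $t=-\log|x|$. We regard $U$ as a function of $t$ with values in $L^2(S^{N-1})$, for the normalized measure, with norm $\|\cdot\|$. Primes and $D$ denote $d/dt$. Write $U=u+\phi$, where $u(t)$ is the spherical mean. Then
\begin{equation}\label{norm}
u^2+\|\phi\|^2\le1,\qquad |u|<1\ \text{ on }\R,\qquad u(-\infty)=1/M,\qquad |u(+\infty)|=1,
\end{equation}
and $u'$, $\phi$ and all their derivatives decay exponentially as $t\to\pm\infty$. The operator $A=|x|^{2m}(-\Delta)^m$ acts on spherical harmonics of degree $k$ as
\[
A_k=\prod_{j=0}^{m-1}(k+2j+D)(k+N-2-2j-D).
\]
Since $V\ge0$, we have $\langle U,AU\rangle\le0$ for every $t$.

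If $N=2m+2$, then $A_k=(k+D)(k+2m-D)\prod_{j=1}^{m-1}((k+2j)^2-D^2)$. The real part of its symbol is nonnegative, so $\int\langle\phi,A\phi\rangle\,dt\ge0$. Integration by parts gives
\[
\int uA_0u\,dt\ge m(1-M^{-2})\prod_{j=1}^{m-1}4j^2>0,
\]
a contradiction. From now on $(m,N)=(2,8)$.

\subsection{A weighted energy identity}

Let $\delta=-\Delta_{S^7}$ and $B=2\delta+20$. Note that $\delta\ge7$ on functions of mean zero. We have
\[
A=(D-2)^4-B(D-2)^2+(\delta+8)^2,\qquad A_0=D^4-8D^3+4D^2+48D.
\]
Let $\omega(t)>0$ be $C^1$ and piecewise smooth on an interval, and set
\[
v=\omega u,\quad f=\omega^{1/2}\phi,\quad y=\frac{\omega'}{2\omega},\quad z=2+y,\quad
h=\begin{cases}2z^2-12,&z\ge-\sqrt3,\\ 6z^2-24,&z<-\sqrt3.\end{cases}
\]
Since $\omega^{1/2}(D-2)^j\phi=(D-z)^jf$, the product rule gives
\begin{equation}\label{id}
J_\omega'+\cM(u,v)+\cN=\omega\langle U,AU\rangle\le0,
\end{equation}
where
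\begin{align*}
\cM(u,v)&=u''v''+4(v'u''-v''u')-4u'v'+24(vu'-v'u),\\
\cN&=\|f''+z^2f\|^2-\|2zf'+z'f\|^2+\langle Bf',f'\rangle-z^2\langle Bf,f\rangle\\
&\quad+\|(\delta+8)f\|^2+(h\langle f,f'\rangle)',\\
J_\omega&=vu'''-v'u''-8vu''+4u'v'+4vu'+24uv\\
&\quad+\langle f,(D-z)^3f-B(D-z)f-hf'\rangle-\langle(D+z)f,(D-z)^2f\rangle.
\end{align*}
The flux $J_\omega$ involves the weight only through $\omega$ and $\omega'$, so it is locally Lipschitz. Let $J$ be the flux for $\omega\equiv1$. Then $J_\omega=\omega J$ wherever $\omega'=0$, and
\begin{equation}\label{ends}
J(-\infty)=24M^{-2}<24=J(+\infty).
\end{equation}
We shall show that $J$ cannot reach the value $24$ at $+\infty$. Put
\begin{align*}
a&=22-2z^2=14-8y-2y^2,\\
W&=189-10z^2-3z^4=101-136y-82y^2-24y^3-3y^4.
\end{align*}

\begin{lem}\label{L0}
Almost everywhere on $\{z\le3.2\}$,
\begin{equation}\label{N0}
\cN\ge\cN_0:=\begin{cases}a\|f'\|^2+(W-z'^2)\|f\|^2,&z\ge-\sqrt3,\\
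10\|f'\|^2-(16z^4+9z'^2)\|f\|^2,&z<-\sqrt3.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
On the eigenspace $\delta=\lambda\ge7$,
\begin{align*}
\cN={}&\|f''\|^2+(2z^2+h)\langle f,f''\rangle+(2\lambda+20-4z^2+h)\|f'\|^2\\
&+(h'-4zz')\langle f,f'\rangle+\big[(\lambda+8-z^2)^2-4z^2-z'^2\big]\|f\|^2.
\end{align*}
The first two terms are at least $-(z^2+h/2)^2\|f\|^2$. If $-\sqrt3\le z\le3.2$, then $h'=4zz'$ and the coefficients increase with $\lambda$. Taking $\lambda=7$ gives \eqref{N0}. If $z<-\sqrt3$, use $2z^2\|f'\|^2+8zz'\langle f,f'\rangle\ge-8z'^2\|f\|^2$ and $16(z^2-3)^2+4z^2\le16z^4$.
\end{proof}

In particular, for $\omega\equiv1$,
\begin{equation}\label{J1}
J'\le4u'^2-u''^2-14\|\phi'\|^2-101\|\phi\|^2.
\end{equation}

\subsection{Two inequalities in one variable}

The first lemma controls $u$ on the intervals where \eqref{J1} allows $J$ to grow.

\begin{lem}\label{L1}
Let $I$ be an interval and $0\le p\in W^{1,2}_0(I)\cap L^1(I)$. Put $d=\int p$ and $\cG=\int(4p^2-p'^2)$. Then $\cG\le\frac4\pi d^2$. If $\cG>0$, then
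\[
|I|>\tfrac\pi2,\qquad \max p<1.2\,d,\qquad \int p^2<\tfrac56d^2.
\]
\end{lem}

\begin{proof}
Let $\bar p=\max p$ and $k\ge1$. Integrating $p'^2+4p(k\bar p-p)\ge4|p'|\sqrt{p(k\bar p-p)}$, we get
\[
\cG\le4k\bar pd-8\bar p^2\int_0^1\sqrt{r(k-r)}\,dr.
\]
For $k=1$ this reads $\cG\le4\bar pd-\pi\bar p^2\le\frac4\pi d^2$. For $k=\frac43$ the integral is $\frac{4\pi}{27}+\frac{\sqrt3}{18}>\frac59$, so $\cG>0$ implies $\bar p<1.2d$. Rescaling the first bound gives $\int(12p^2-p'^2)\le\frac{12\sqrt3}{\pi}d^2<\frac{20}3d^2$, which yields the last assertion. The bound on $|I|$ is Wirtinger's inequality.
\end{proof}

For $0\le\sigma\le1$ we use the notation
\[
s=1-\sigma,\qquad P=1+\sigma s\in[1,\tfrac54],\qquad \Phi=\sigma P=1-2s^2+s^3,\qquad \beta=\frac{1-2\sigma}{2P}.
\]
Thus $\Phi_\sigma=s(1+3\sigma)$ and $|\beta|\le\frac12$. The weights will be $P^{\pm1}$. This choice is dictated by the function equal to $|x|^2-1$ in the unit ball and to $1-2|x|^{-4}+|x|^{-6}$ outside, which corresponds to an infinite potential on the unit sphere. The next lemma is the heart of the proof.

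\begin{lem}\label{L2}
Let $\sigma:[0,T)\to[0,1)$ be smooth, $T\le\infty$, with $\sigma(0)=0$, $p:=\sigma'>0$ and $p(T-)=0$. Let $f:[0,T)\to L^2(S^7)$ be smooth with $\|f\|^2\le0.136P$. Assume that one of the following holds on $[0,T)$:
\[
{\rm(a)}\ \ p\le2.4,\quad\|f\|^2\le Ps(2-s);\qquad\quad
{\rm(b)}\ \ \Phi_\sigma p\le2.4,\quad\|f\|^2\le2s^2(2-s).
\]
Define $\cN_0$ by \eqref{N0} with $y=\beta p$ and $z=2+y$. Then, provided the integral converges,
\[
\int_0^T\big[\cM(\sigma,\Phi(\sigma))+\cN_0\big]\,dt\ge-24\Big(1-\frac1{P(\sigma(T-))}\Big).
\]
\end{lem}

\begin{proof}
{\it Step 1. The radial part.} Put
\[
n=\frac{p+8\sigma}{1+3\sigma}=2+\frac{p-2s}{1+3\sigma},\qquad \eta=p'+np,\qquad Z=\tfrac83\sigma s^2(7+2\sigma)-24\sigma s,
\]
\[
R=p(p-2s)^2\Big(\frac{1+15\sigma}{3+9\sigma}\,p+\frac{4+20\sigma}3\Big)\ge0.
\]
By definition,
\[
\cM(\sigma,\Phi(\sigma))=\Phi_\sigma(p'^2-4p^2)+(2-6\sigma)(p^2p'-4p^3)-24\sigma^2(1-2\sigma)p.
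\]
Comparing the coefficients of $p'^2,\ p^2p',\ pp',\ p^4,\ p^3,\ p^2$ and $p$, we find
\[
\cM(\sigma,\Phi(\sigma))=\Phi_\sigma\eta^2+R+\big(Z-\tfrac43\sigma p^3-8\sigma sp^2\big)'.
\]
Moreover $Z+24(1-1/P)=\frac83\sigma s^2(7+2\sigma-9\sigma/P)\ge0$. So it suffices to prove that
\begin{equation}\label{goal}
\int_0^T(\Phi_\sigma\eta^2+R+\cN_0)\,dt\ge0.
\end{equation}

{\it Step 2. Reduction to a pointwise inequality.} For $\sigma\le\frac12$ we have $\Phi_\sigma\ge P\ge1$, hence $p\le2.4$. For $\sigma\ge\frac12$ we have $y\le0$. Thus $z\le3.2$ always, and $a>0$ when $z\ge-\sqrt3$. Also
\[
z'=\beta\eta-\zeta,\qquad \zeta=\beta np+bp^2,\qquad b:=-\beta_\sigma=\tfrac1P+2\beta^2=0.8+(2+0.8P)\beta^2\le1.5.
\]
Define
\[
\Pi=\begin{cases}27(1-4\beta^2),&\sigma\le\frac12,\\ 108\sigma s,&\sigma\ge\frac12,\end{cases}
\qquad p_1=2s+0.4,\qquad \xi=\min\Big\{1,\frac p{p_1}\Big\},\qquad\varpi=\frac\Pi{p_1},
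\]
and $\kappa=\Pi\xi$. Then $\kappa$ is locally Lipschitz and vanishes at $0$ and $T$. Almost everywhere, $\kappa'=\Pi_\sigma p$ if $p\ge p_1$, and
\begin{equation}\label{kap}
\kappa'=\Pi_\sigma p_1\xi^2+\varpi\eta-\Pi\xi\,\frac{0.4\xi+8\sigma(1-\xi)}{1+3\sigma}\qquad\text{if }p<p_1.
\end{equation}
We prove \eqref{goal} by showing that $\Phi_\sigma\eta^2+R+\cN_0+(\kappa\|f\|^2)'\ge0$. This is clear where $f=0$. Elsewhere put $K=\Phi_\sigma/\|f\|^2$. Then
\[
K\ge7\ \text{ if }\sigma\le\tfrac12,\qquad K\ge\tfrac74\ \text{ if }\sigma\ge\tfrac12.
\]
For the second bound use $\|f\|^2\le0.17$ if $s\ge0.08$, and $\|f\|^2\le2.08s$ if $s\le0.08$. When $z\ge-\sqrt3$, completing the square in $f'$ reduces our task to
\[
E:=K\eta^2+R/\|f\|^2+W-(\beta\eta-\zeta)^2+\kappa'-\kappa^2/a\ge0.
\]

{\it Step 3. The case $\sigma\le\frac12$, $p\ge p_1$.} Since $4(K-\beta^2)\ge27$, minimizing in $\eta$ gives
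\[
E\ge E_0(p):=W-\tfrac{28}{27}\zeta^2+\Pi_\sigma p-\Pi^2/a.
\]
For fixed $\sigma$, the function $E_0$ is concave on $[0,2.4]$, and $E_0(0)\ge101-\frac{729}{14}>48.9$. Let $Y=2.4\beta\in[0,1.2]$ and $\zeta_*$ be the values of $y$ and $\zeta$ at $p=2.4$. At that point $2.4\le n\le2.56$, so
\begin{equation}\label{zs}
4.608+2.4Y+2.8Y^2\le\zeta_*\le4.608+2.56Y+3Y^2.
\end{equation}
There we also have $\Pi=27-18.75Y^2\le2.5a$ and $\Pi_\sigma p=216bY\ge172.8Y+105Y^3$. Using $\Pi^2/a\le2.5\Pi$, we obtain
\begin{align*}
E_0(2.4)&\ge11+12Y-71Y^2+65Y^3-12.4Y^4\\
&\ge11+12Y-71Y^2+50Y^3\ge(Y-0.85)^2(50Y+14)\ge0.
\end{align*}
Hence $E_0\ge0$ on $[0,2.4]$.

{\it Step 4. The case $\sigma\le\frac12$, $p<p_1$.} Let $\tau=1-2\sigma$, so that $p_1=1.4+\tau$ and $0.96\tau\le Y\le1.2\tau$. Let $\zeta_1$ be the value of $\zeta$ at $p=p_1$. Then $\zeta\le\xi\zeta_1$, and $\zeta_1/p_1\le\zeta_*/2.4\le2+3\tau$ by \eqref{zs}. Minimizing in $\eta$ and using \eqref{kap}, we get
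\begin{align*}
E&\ge W-\tfrac{28}{27}\zeta^2-\frac{\varpi^2+4\beta\zeta\varpi}{27}
+\xi^2\Big(\Pi_\sigma p_1-\frac{0.4\Pi}{1+3\sigma}-\frac{\Pi^2}a\Big)-1.6\Pi\xi(1-\xi)\\
&\ge\xi^2H+(1-\xi)\Big\{(1+\xi)\Big(101-\frac{\varpi^2}{27}\Big)-\xi\Big[136\beta p_1+\frac{4\beta\zeta_1\varpi}{27}+1.6\Pi\Big]\Big\},
\end{align*}
where
\begin{equation}\label{H}
H=E_0(p_1)-\frac{0.4\Pi}{1+3\sigma}-\frac{\varpi^2}{27}-\frac{4\beta\zeta_1\varpi}{27}.
\end{equation}
The square bracket is at most $326.4\beta+53.2(1-4\beta^2)\le163.2$, while $101-\varpi^2/27>87$. So the expression in braces is positive, and it remains to check that $H\ge0$.

Let $\lambda=p_1/2.4=1-\sigma/1.2$. We use $\zeta_1\le\lambda\zeta_*$, the exact scaling of $82y^2$, the concavity of the other terms of $E_0$, and $E_0(2.4)\ge0$. This gives
\[
E_0(p_1)\ge(1-\lambda)\big[48.9+\lambda(82Y^2+\zeta_*^2)\big]\ge\sigma(50.9+17.5\tau+57\tau^2+36\tau^3),
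\]
because $82Y^2+\zeta_*^2\ge21+21\tau+104\tau^2$ by \eqref{zs}. By convexity in $P$ we have $(P+5)/P^2\le4+2\tau^2$, and hence
\[
\Pi=27\sigma s(P+5)/P^2\le27\sigma(2+4\tau).
\]
Also $(1+3\sigma)^{-1}\le0.4+0.6\tau$, $\Pi\le27$ and $9(2+4\tau)\le10p_1^2$. So the three subtracted terms in \eqref{H} are at most
\[
10.8\sigma(2+4\tau)(0.4+0.6\tau),\qquad30\sigma,\qquad2\sigma\tau(2+3\tau)(2+4\tau).
\]
Their sum is $\sigma(38.64+38.24\tau+53.92\tau^2+24\tau^3)$. Therefore $H\ge\sigma(12-21\tau+12\tau^3)\ge0$.

{\it Step 5. The case $\sigma\ge\frac12$, $p<p_1$.} Let $\theta=\sigma-\frac12\in[0,\frac12]$. Then
\[
\beta=-\theta/P,\qquad p_1=1.4-2\theta,\qquad\theta p_1\le0.245,\qquad\Pi=27(1-4\theta^2),\qquad\Pi_\sigma=-216\theta.
\]
For $p\le p_1$ we have $a\ge14$, $W\ge101+115|y|\ge101+92\theta p$ and $n\le2.16$. Hence $|\zeta|\le\max\{bp^2,|\beta|np\}\le1.75$. Since $p_1^2\ge3.2s$ and $\sigma P\le0.275(1+3\sigma)$,
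\[
\frac{\varpi^2}{4K}\le\frac{108^2\cdot0.136}{12.8}\cdot\frac{\sigma^2P}{1+3\sigma}\le34.1\sigma.
\]
Consequently
\[
K\eta^2+\varpi\eta-(\beta\eta-\zeta)^2\ge-\frac{\varpi^2}{4(K-2\theta^2)}-2\zeta^2\ge-34.1\sigma(1+1.6\theta^2)-6.2\ge-c_1,
\]
where $c_1=23.3+34.1\theta+55\theta^2\le54.1$. Put $H_1=101-c_1-124\theta p_1-0.16\Pi-\Pi^2/14$. Expanding, and using $\theta^4\le\theta^3/2$,
\[
H_1\ge21-208\theta+626\theta^2-834\theta^4\ge(\theta-0.21)^2(450-417\theta)\ge0.
\]
By \eqref{kap} and $101-c_1\ge\Pi$,
\[
E\ge\xi^2H_1+(1-\xi)\big[(1+\xi)(101-c_1)-2\Pi\xi\big]\ge0.
\]

{\it Step 6. The case $\sigma\ge\frac12$, $p\ge p_1$, $z\ge-\sqrt3$.} The value of $z$ at $p=p_1$ is at least $1.755>\sqrt3$, and $W$ decreases in $z^2$. Hence $W\ge101+92\theta p_1$ and $a\ge14$. Put $r=p-2s\ge0.4$. Since $\|f\|^2\le0.17$, we have $R/\|f\|^2\ge6.6p^2r^2+94\theta r^3$. Minimizing in $\eta$ gives
\[
E\ge H_1+c_1-\theta\big[216(r-0.4)-94r^3\big]-\big[\tfrac76\zeta^2-6.6p^2r^2\big].
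\]
The first bracket is at most $40$, and $c_1-40\theta\ge20$. Since $n\le2+0.4p$, we have $|\zeta|\le1.5\max\{1,p^2\}$. So the second bracket is at most $2.625$ if $p\le1$. If $p\ge1$, it is at most $2.625p^4-6.6p^2(p-1)^2<16$. Thus $E\ge0$.

{\it Step 7. The case $z<-\sqrt3$.} Here $\sigma>\frac12$ and $p>7.4$, so (b) holds and $s<0.09$. Then $\|f\|^2\le4s^2<0.0324$, which gives $K\ge10$ and $R/\|f\|^2\ge33p^4$. On the other hand,
\[
9z'^2\le36\beta^2\eta^2+12\zeta^2\le9\eta^2+27p^4,\qquad16z^4\le p^4,\qquad|\kappa'|+\frac{\kappa^2}{10}\le108p+73\le p^4.
\]
Hence $K\eta^2+R/\|f\|^2-16z^4-9z'^2+\kappa'-\kappa^2/10\ge0$, which is the inequality required in this case. This proves \eqref{goal}.
\end{proof}

\subsection{The flux across an interval of monotonicity}

\begin{pro}\label{P1}
Let $I=(t_1,t_2)$ be a component of $\{u'\ne0\}$, possibly unbounded, and let $d=\int_I|u'|$. If $J(t_2)>J(t_1)$, then $|I|>\pi/2$, and for some $\gamma\in[e^{-d},1]$,
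\[
24-J(t_2)\ge\gamma\,(24-J(t_1)).
\]
\end{pro}

\begin{proof}
Changing the sign of $U$ does not affect $J$, so we may assume $u'>0$ on $I$. Apply Lemma \ref{L1} to $u'$. By \eqref{J1} and $d\le2$,
\[
\int_I\big(14\|\phi'\|^2+101\|\phi\|^2\big)<\cG\le\frac{16}\pi.
\]
In particular $\cG>0$, so $|I|>\pi/2$ and $u'\le1.2d\le2.4$. The sharp one-dimensional Sobolev inequality gives
\begin{equation}\label{small}
\sup_I\|\phi\|^2\le\frac{\coth\big(\frac\pi2\sqrt{101/14}\big)}{\sqrt{14\cdot101}}\cdot\frac{16}\pi<0.136.
\end{equation}
We shall construct a weight on $I$ with $\omega'(t_i)=0$, whose end values $\omega_i=\omega(t_i)$ satisfy $1\le\omega_2/\omega_1\le e^d$, and for which
\begin{equation}\label{need}
\int_I\big[\cM(u,v)+\cN\big]\,dt\ge-24(\omega_2-\omega_1).
\end{equation}
Integrating \eqref{id} then gives $\omega_2(24-J(t_2))\ge\omega_1(24-J(t_1))$, as required. Write $u_i=u(t_i)$.

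{\it Case 1: $d>1$.} Then $u(t_0)=0$ for some $t_0\in I$. Set
\[
\sigma=u,\quad\omega=P(\sigma)\quad\text{for }t\ge t_0;\qquad\quad
\sigma=\Phi^{-1}(-u),\quad\omega=1/P(\sigma)\quad\text{for }t\le t_0.
\]
By \eqref{norm} we have $|u_1|<1$, so $\Phi^{-1}$ is smooth on the range used. The weight is $C^1$, since both one-sided derivatives at $t_0$ equal $u'(t_0)$. Also $1\le\omega_2/\omega_1\le(1+|u_1|)(1+u_2)\le e^d$. On both sides $y=\beta|\sigma'|$, so $z\le3.2$ and Lemma \ref{L0} applies.

For $t>t_0$ we have $(u,v)=(\sigma,\Phi(\sigma))$. By \eqref{norm} and \eqref{small}, Lemma \ref{L2}(a) applies. So this part of the integral in \eqref{need} is at least $-24(1-1/\omega_2)\ge-24(\omega_2-1)$.

For $t<t_0$ we have $(v,u)=-(\sigma,\Phi(\sigma))$ and $\|f\|^2\le1-\Phi^2\le2s^2(2-s)$. The expression $\cM$ is unchanged if we exchange $u$ and $v$ and reverse time. As an expression in $f$ and $z$, $\cN_0$ is unchanged by reversing time. Hence Lemma \ref{L2}(b), in the variable $t_0-t$, bounds this part from below by $-24(1-\omega_1)$. Adding the two parts gives \eqref{need}.

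{\it Case 2: $d\le1$.} Put $p=u'$ and $\omega=1+\frac12\big(u-\frac{u_1+u_2}2\big)\in[\frac34,\frac54]$. Then $\omega_2/\omega_1=\frac{4+d}{4-d}\le e^d$. Moreover $dv/du=c_0+u-u_1$, where $c_0=1+\frac{u_1}2-\frac d4\in[\frac14,\frac32-\frac34d]$. A direct computation gives
\[
\int_I\cM(u,v)+24(\omega_2-\omega_1)=\int_I\big[(c_0+u-u_1)(p'^2-4p^2)-4p^3+12(1-u^2)p\big].
\]
By Lemma \ref{L1}, $\int(u-u_1)p^2\le0.6d^3$ and $\int p^3\le d^3$. Also $\int(1-u^2)p\ge d^2-d^3/3$. So the right side is at least
\[
d^2\Big[-\frac4\pi\Big(\frac32-\frac34d\Big)-2.4d-4d+12-4d\Big]\ge0.6d^2.
\]
Finally, $y=p/(4\omega)\in[0,0.4]$, so $a>0$ and $W>31$. We have $z'=p'/(4\omega)-2y^2$, hence $z'^2\le\frac29p'^2+1$. Since $\|f\|^2\le0.17$ and $\int p'^2<4\int p^2<\frac{10}3d^2$, Lemma \ref{L0} gives $\int_I\cN\ge-0.13d^2$. This proves \eqref{need}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T4}]
Call a component of $\{u'\ne0\}$ rising if $J(t_2)>J(t_1)$. Rising components are longer than $\pi/2$, so they are locally finite. By \eqref{J1}, $J'\le0$ on $\{u'=0\}$. Hence $J$ has a nonpositive increment over each component of the complement of the rising intervals. Starting from $J(-\infty)<24$ and applying Proposition \ref{P1} successively, we obtain
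\[
24-J(+\infty)\ge\exp\Big(-\int_\R|u'|\Big)\big(24-J(-\infty)\big)>0.
\]
This contradicts \eqref{ends}.
\end{proof}

\section{Off-diagonal estimates}

Let $1\le p\le2$. A family $\{S_t\}_{t>0}$ satisfies $L^p$--$L^2$ off-diagonal estimates if
\[
\|S_tf\|_{L^2(E)}\le Ct^{\frac N{2m}(\frac12-\frac1p)}\exp\Big(-c\big(d(E,F)^{2m}/t\big)^{\frac1{2m-1}}\Big)\|f\|_{L^p}
\]
for all closed sets $E,F$ and all $f\in L^2\cap L^p$ supported in $F$. The case $E=F=\R^N$ is called the $L^p$--$L^2$ estimate. We quote the following from \cite[Theorems 2.1 and 2.2, Lemma 2.2, Propositions 2.1 and 3.1]{DDY}; see also \cite{A,BK}.

\begin{lem}\label{known}
Let $L\in\mathscr A_m$ and $1\le p<2$.

{\rm(i)} The families $e^{-tL}$, $tLe^{-tL}$, $\sqrt t\nabla^me^{-tL}$ and their compositions satisfy $L^2$--$L^2$ off-diagonal estimates.

{\rm(ii)} If $e^{-tL}$ satisfies the $L^p$--$L^2$ estimate and $p<q<2$, then it satisfies $L^q$--$L^2$ off-diagonal estimates and is uniformly bounded on $L^q$.

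{\rm(iii)} If $e^{-tL}$ satisfies $L^p$--$L^2$ off-diagonal estimates, then $\nabla^mL^{-1/2}$ is of weak type $(p,p)$ and bounded on $L^q$ for $p<q\le2$.

{\rm(iv)} If $p>1$ and $\nabla^mL^{-1/2}$ is bounded on $L^p$, then $e^{-tL}$ satisfies the $L^p$--$L^2$ estimate.

\noindent The constants depend on $V$ only through $\mu$ and the constants in the hypotheses.
\end{lem}

Dilations preserve $\rho$, $\mu$ and $\|a_{\alpha,\beta}\|_{L^\infty}$. So estimates with constants depending only on these quantities need only be proved at one value of $t$.

\subsection{Beyond the Sobolev exponent}

\begin{pro}\label{P2}
Under the assumptions of Theorem \ref{T1}, $e^{-tL}$ satisfies the $L^p$--$L^2$ estimate for some $1<p<\frac{2N}{N+2m}$ depending only on the quantities listed there.
\end{pro}

\begin{proof}
Let $w\in D(L)$ with $\|w\|_{L^2}+\|Lw\|_{L^2}\le1$. Put $\psi=(|x-x_0|^2+r^2)^{-\epsilon/2}$ and $f=\psi w$, where $0<\epsilon<\frac12$. For $1\le j\le m$ we have $|\nabla^j\psi^{\pm1}|\le C\epsilon|x-x_0|^{-j}\psi^{\pm1}$. The potential terms in $\cQ(\psi^{-1}f,\psi f)-\cQ(f,f)$ cancel. Since $N>2m$, the Hardy--Rellich inequalities give
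\[
|\cQ(w,\psi^2w)-\cQ(f,f)|\le C\epsilon\|\nabla^mf\|_{L^2}^2.
\]
Now $\cQ(f,f)\ge(1-\mu)\rho\|\nabla^mf\|_{L^2}^2$. For small $\epsilon$ it follows that
\[
\|\psi\nabla^mw\|_{L^2}^2\le C\|\nabla^mf\|_{L^2}^2\le C\|Lw\|_{L^2}\|\psi^2w\|_{L^2}\le C.
\]
Letting $r\to0$, we get $\int|x-x_0|^{-2\epsilon}|\nabla^mw|^2\le C$ for all $x_0$.

We now split the Riesz potential as in Hedberg \cite{H}. If $w^*$ denotes the Hardy--Littlewood maximal function of $|\nabla^mw|$, then for a.e.\ $x_0$ and all $R>0$,
\[
|w(x_0)|\le C\int|x-x_0|^{m-N}|\nabla^mw|\,dx\le CR^mw^*(x_0)+CR^{m+\epsilon-N/2}.
\]
Optimizing in $R$ gives $|w|^{p'}\le C(w^*)^2$ with $p'=\frac{2(N-2\epsilon)}{N-2\epsilon-2m}>\frac{2N}{N-2m}$. Thus $e^{-L}$ maps $L^2$ into $L^{p'}$. Duality and scaling finish the proof.
\end{proof}

\subsection{Gaussian bounds}

\begin{lem}\label{L3}
Let $(m,N)=(2,8)$ or $N=2m+2$. Let $L=(-\Delta)^m+V$ with $0\le V\in C_c^\infty$.

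{\rm(i)} If $w=\Gamma*\nu$ with $\nu\in C_c^\infty$, then $|w|\le\Gamma*|Lw|$.

{\rm(ii)} For every $w\in C^\infty(\R^N)$, with $C$ independent of $V$,
\begin{equation}\label{loc}
|w(x)|\le C\sum_{j=0}^2\|L^jw\|_{W^{m,2}(B(x,2))}.
\end{equation}
\end{lem}

\begin{proof}
We work at the point $0$, and first assume that $V$ vanishes near it. Let $x^*=x/|x|^2$, $\widetilde V(x)=|x|^{-4m}V(x^*)$ and $g(x)=\Gamma(x)U_{\widetilde V}(x^*)$. Since $|x^*-y^*|=|x-y|/(|x||y|)$, the integral equation for $U_{\widetilde V}$ becomes $g+\Gamma*(Vg)=\Gamma$. By Theorem \ref{T4}, $|g|\le\Gamma$. For $w$ as in (i), Fubini's theorem gives
\[
\int g\,Lw=\int\big(g+\Gamma*(Vg)\big)\nu=w(0).
\]
This proves (i) at $0$.

For $w\in C^\infty$, apply the last identity to $\chi w$, where $\chi\in C_c^\infty(B(0,1))$, $0\le\chi\le1$, and $\chi=1$ near $0$. The commutator $[(-\Delta)^m,\chi]$ has order $2m-1$, and its coefficients are supported in an annulus. Since $Lg=0$ off the origin and $V\ge0$, Caccioppoli's inequality bounds $g$ in $W^{m,2}$ of this annulus, independently of $V$. After integrating by parts we obtain
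\begin{equation}\label{loc0}
|w(0)|\le\int_{B(0,1)}\Gamma\,|Lw|+C\|w\|_{W^{m,2}(B(0,1))}.
\end{equation}
For general $V$, cut it off near $0$ and use dominated convergence in (i) and \eqref{loc0}. By translation both hold at every point. Finally, apply \eqref{loc0} to $w$ and then to $Lw$. Since $(\Gamma1_{B(0,1)})*(\Gamma1_{B(0,1)})\in L^2$ in these dimensions, we get \eqref{loc}.
\end{proof}

\begin{pro}\label{P3}
Under \eqref{dim}, the bound \eqref{gauss} holds uniformly in $0\le V\in L^1_{\rm loc}$.
\end{pro}

\begin{proof}
First let $V\in C_c^\infty$. The estimate \eqref{loc} is local, so it passes to lower dimensions by adding dummy variables. Hence it holds whenever \eqref{dim} does. Apply it to the smooth function $w=e^{-L}f$. By Lemma \ref{known}(i),
\[
|e^{-L}f(x)|\le C\exp\big(-c\,d(x,\operatorname{supp}f)^{\frac{2m}{2m-1}}\big)\|f\|_{L^2}.
\]
Summing over annuli gives $\int|k_1(x,y)|^2\exp(c'|x-y|^{\frac{2m}{2m-1}})\,dy\le C$. The semigroup law, symmetry and the Cauchy--Schwarz inequality yield \eqref{gauss} for $t=2$. Scaling gives it for all $t$.

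The bound \eqref{gauss} is preserved under strong limits of semigroups. By mollification it holds for bounded $V$ with compact support. For general $V$, the forms with potentials $\min\{V,j\}1_{B(0,j)}$ increase to $\cQ$, so the semigroups converge strongly \cite{Sim}.
\end{proof}

\section{The Riesz transform for $q\le2$}

\subsection{The $L^q$ boundedness}

\begin{proof}[The proof of Theorem \ref{T1}]
Combine Proposition \ref{P2} with (ii) and (iii) of Lemma \ref{known}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{T2}(i)]
Proposition \ref{P3} gives \eqref{gauss}, and hence $L^1$--$L^2$ off-diagonal estimates. Now apply Lemma \ref{known}(iii) with $p=1$.
\end{proof}

\subsection{Sharpness of the dimensions}

\begin{proof}[The proof of Theorem \ref{T2}(ii)]
{\it Step 1. One shell.} The $\Gamma$-potential of the uniform measure on the unit sphere is continuous. By a beta integral, the ratio of its value at $0$ to its value on the sphere is
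\[
\prod_{j=0}^{m-2}\frac{N+2j}{2m+2j}.
\]
As observed in \cite[Section 2.3]{Li}, this exceeds $2$ when \eqref{dim} fails. Indeed, it increases with $N$ and equals $N/4$ for $m=2$. For $N=2m+3$ it increases with $m$ and equals $\frac{33}{16}$ at $m=3$.

Spreading the measure over a thin closed shell $S$ and multiplying by a constant, we find $0\le\nu\in C_c^\infty$ supported in $S$ with $\Gamma*\nu<1$ on $S$ and $\Gamma*\nu(0)>2$. Put
\[
U=1-\Gamma*\nu,\qquad V_0=\nu/U\ge0,\qquad\cK w=\Gamma*(V_0w).
\]
Then $U+\cK U=1$ and $\tau_0:=U(0)<-1$. The operator $I+\cK$ is invertible on $C(S)$, because $\cK$ is compact and $\Gamma$ is positive definite.

{\it Step 2. A self-similar solution.} For real $\tau$ near $\tau_0$ and large $\lambda$, put
\[
\cK_{\lambda,\tau}w(x)=\sum_{j\in\mathbb Z}\tau^j(\cK w)(\lambda^jx),\qquad x\ne0.
\]
The function $\cK w$ is smooth near $0$ and is $O(|x|^{2m-N})$ at infinity. So the series converges, and on $S$
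\[
\cK_{\lambda,\tau}w=\cK w+\frac{(\cK w)(0)}{\tau-1}+\mathcal E_{\lambda,\tau}w.
\]
Here $\mathcal E_{\lambda,\tau}$ is continuous in $\tau$, and tends to $0$ in operator norm as $\lambda\to\infty$, uniformly in $\tau$.

Let $w=(I+\cK+\mathcal E_{\lambda,\tau})^{-1}1$. Then $(\cK w)(0)\to1-\tau_0$ uniformly in $\tau$. For large $\lambda$, the intermediate value theorem gives $\tau<-1$ near $\tau_0$ with $(\cK w)(0)=1-\tau$. For this $\tau$ we have $w=-\cK_{\lambda,\tau}w$ on $S$, and we extend $w$ to $\R^N\setminus\{0\}$ by this formula. Then $w\not\equiv0$, $w(x/\lambda)=\tau w(x)$, and
\[
(-\Delta)^mw+Vw=0\quad\text{in }\R^N\setminus\{0\},\qquad V(x)=\sum_{j\in\mathbb Z}\lambda^{2mj}V_0(\lambda^jx)\le C|x|^{-2m}.
\]

{\it Step 3. Conclusion.} Take $\lambda$ so large that $\alpha=\log|\tau|/\log\lambda<\frac N2-m$. Let $\chi\in C_c^\infty$ equal $1$ near $0$. Then $\chi w\in W^{m,2}=D(\cQ)$, but $\chi w\notin L^{N/\alpha}$. Since $C_c^\infty(\R^N\setminus\{0\})$ is dense in $W^{m,2}$, we have $\chi w\in D(L)$ and $F:=L(\chi w)\in C_c^\infty$.

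Suppose that the Riesz transform is bounded on $L^q$ for some $1<q<q_0:=N/(N-\alpha)$. By (iv) and (ii) of Lemma \ref{known} and duality, $e^{-L}$ maps $L^2$ into $L^{N/\alpha}$, and $e^{-tL}$ is uniformly bounded on $L^{N/\alpha}$. Then
\[
\chi w=e^{-L}(\chi w)+\int_0^1e^{-tL}F\,dt\in L^{N/\alpha},
\]
a contradiction.
\end{proof}

\section{The Riesz transform for $q>2$}

For $m=1$, counterexamples go back to Shen \cite{Sh}. As in that case, we look for solutions whose top order derivatives have no higher integrability.

\begin{proof}[The proof of Theorem \ref{T3}]
{\it Step 1. Singular solutions.} Let $(r,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane, and let $B=B(0,1)\subset\R^N$. For $0<\epsilon<1$ put $w=r^{m-1+\epsilon}\cos k\vartheta$, where $k=0$ for odd $m$ and $k=1$ for even $m$. For $r>0$ we have $(-\Delta)^mw+c_\epsilon r^{-2m}w=0$, where
\[
c_\epsilon=-\prod_{j=0}^{m-1}\big(k^2-(m-1+\epsilon-2j)^2\big)>0.
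\]
Moreover $w\in W^{m,2}(B)$ and $r^{-m}w\in L^2(B)$, but $\nabla^mw\notin L^q(\frac12B)$ for $q\ge2/(1-\epsilon)$.

Let $V_{\epsilon,j}=\min\{j,c_\epsilon r^{-2m}\}1_B$. Let $w_j$ minimize $\int_B(|\nabla^mf|^2+V_{\epsilon,j}|f|^2)$ over $f\in w+W_0^{m,2}(B)$. These energies are bounded. Any weak limit $w_\infty$ solves the same equation as $w$ for $r>0$, and $\varphi=w-w_\infty\in W_0^{m,2}(B)$ satisfies $r^{-m}\varphi\in L^2$.

Interpolation on the shells $r\sim2^{-l}$ gives $r^{i-m}\nabla^i\varphi\in L^2$ for $0\le i\le m$. Thus $\varphi$ is the limit in energy of its cut-offs away from $r=0$. Testing its equation with these gives $\varphi=0$. Hence
\begin{equation}\label{blow}
\sup_j\|w_j\|_{W^{m,2}(B)}<\infty,\qquad\|\nabla^mw_j\|_{L^q(\frac12B)}\to\infty\quad\text{for }q\ge\frac2{1-\epsilon}.
\end{equation}

{\it Step 2. Conclusion.} Let $V$ be a sum of translates of all the $V_{\epsilon,j}$, with $\epsilon=\frac12,\frac13,\dots$ and $j\ge1$, supported in disjoint unit balls. Suppose that $\nabla^mL^{-1/2}$ is bounded on $L^q$ for some $q>2$. By interpolation we may assume that $W^{1,2}\subset L^q$.

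Since $(1-\Delta)^m\le C(1+L)$, the L\"owner--Heinz inequality gives $D(L^{i/2m})\subset W^{i,2}$ for $0\le i\le m$. We use this for $i=1$, and its dual for $i=m-1$, to get
\[
\|\nabla^mf\|_{L^q}\le C\|L^{1/2}f\|_{W^{1,2}}\le C\|(1+L)^{\frac{m+1}{2m}}f\|_{L^2}\le C\|(1+L)f\|_{W^{1-m,2}}.
\]
Fix $\epsilon\le1-2/q$ in our sequence. Take for $f$ the corresponding translate of $\chi w_j$, where $\chi\in C_c^\infty(B)$ equals $1$ on $\frac12B$. Then $(1+L)f$ is a translate of $\chi w_j+[(-\Delta)^m,\chi]w_j$, which is bounded in $W^{1-m,2}$. This contradicts \eqref{blow}.
\end{proof}

\section{Applications}

Dirichlet conditions are limits of nonnegative potentials, so Theorem \ref{T4} applies to arbitrary domains.

\begin{cor}
Let $\Omega\subset\R^8$ be a bounded open set and $F\in C_c^\infty(\Omega)$. The solution $w\in W_0^{2,2}(\Omega)$ of $\Delta^2w=F$ satisfies $|w|\le\Gamma*|F|$, and in particular is bounded. The Green function satisfies
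\[
|G_\Omega(x,y)|\le\Gamma(x-y)=\frac1{16\pi^4|x-y|^4},
\]
and the constant is optimal.
\end{cor}

\begin{proof}
Suppose first that $\Omega$ is smooth. Choose $0\le V_j\in C_c^\infty(\R^8\setminus\overline\Omega)$ increasing to $\infty$ on $\R^8\setminus\overline\Omega$. The solutions $w_j\in\dot W^{2,2}$ of $(\Delta^2+V_j)w_j=F$ have bounded energy, and $|w_j|\le\Gamma*|F|$ by Lemma \ref{L3}(i). Any weak limit vanishes a.e.\ outside $\Omega$ and solves the equation in $\Omega$, so it equals $w$.

A general $\Omega$ is exhausted by smooth open sets, and the corresponding solutions converge in $W^{2,2}_0(\Omega)$. Letting $F$ tend to a point mass gives the bound for $G_\Omega$. It is optimal because $G_\Omega-\Gamma$ is smooth across the diagonal.
\end{proof}

\begin{rem}
This answers \cite[Problems 32 and 33]{M2} affirmatively for $(m,N)=(2,8)$. Together with the results of Maz'ya and the counterexamples of Li \cite{Li}, it shows that for $N>2m\ge4$ both problems have an affirmative answer exactly when \eqref{dim} holds.
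\end{rem}

\end{document}
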